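\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\conv}{\operatorname{conv}}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{app}[prop]{Application}

\begin{document}

\title[Null-controllability with an arbitrary coupling]{Null-controllability of two species reaction-diffusion systems with an arbitrary coupling: a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the system $\partial_tu-\Delta u=f_1(u,v)+h1_\omega$, $\partial_tv-\Delta v=f_2(u,v)$, where $f_1$, $f_2$ are arbitrary smooth functions vanishing at the origin. When the linearized system is not controllable, null-controllability was known for couplings modelled on an odd power of $u$. First, we prove that the system is locally null-controllable if and only if $f_2(\cdot,0)$ takes both signs, no matter where on the real line. Secondly, for a class of cascade systems containing the odd power systems, we prove that global null-controllability holds if and only if $f_2(\cdot,0)$ is onto. Finally, we allow any number of unactuated species, driven by a vector $g(u)$, and we characterize both properties by the convex hull of the range of $g$. The time and the dimension are arbitrary, and the controls are bounded. The proofs use a variant of the return method in which only the end of the reference trajectory has to be exact. We build this trajectory by superposing solutions of a parabolic obstacle problem.
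\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout the paper, $\Omega\subset\R^N$ ($N\geq1$) is a bounded connected open set of class $C^2$, the set $\omega\subset\Omega$ is open and nonempty, and $T>0$. We study the control system
\begin{equation}\tag{NL}\label{NL}
\left\{\begin{array}{ll}
\partial_tu-\Delta u=f_1(u,v)+h1_\omega&\text{in }(0,T)\times\Omega,\\
\partial_tv-\Delta v=f_2(u,v)&\text{in }(0,T)\times\Omega,\\
u=v=0&\text{on }(0,T)\times\partial\Omega,\\
(u,v)(0,\cdot)=(u_0,v_0)&\text{in }\Omega,
\end{array}\right.
\end{equation}
where $f_1,f_2\in C^\infty(\R^2;\R)$ vanish at the origin. The control $h$ acts on the first species only. For which $f_1$, $f_2$ can both species be brought to zero at time $T$? The answer will involve the function $g$ in the decomposition
\begin{equation}\label{gb}
f_2(u,v)=g(u)+b(u,v)v,\qquad g(u):=f_2(u,0),\quad b(u,v):=\int_0^1\partial_vf_2(u,\theta v)\,d\theta.
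\end{equation}

\subsection{Context}
The heat equation is null-controllable in any time and from any $\omega$, by the works of Lebeau and Robbiano \cite{LR} and of Fursikov and Imanuvilov \cite{FI}. Fern\'andez-Cara and Zuazua \cite{FCZ} obtained global results for slightly superlinear equations. For systems with fewer controls than equations, the outcome depends on the coupling. The linear theory is surveyed in \cite{AKBGBT}.

\subsection{Linearization}
The linearization of \eqref{NL} at zero is null-controllable exactly when $g'(0)\neq0$ (see de Teresa \cite{dT} and \cite{AKBGBT}), and \eqref{NL} is then locally null-controllable. If $g'(0)=0$, one may try Coron's \textbf{return method} \cite[Chapter 6]{C}. It asks for a trajectory from $0$ to $0$ along which $\partial_uf_2$ does not vanish identically in $(0,T)\times\omega$. Finding this trajectory is the main difficulty.

\subsection{Odd couplings}
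Coron, Guerrero and Rosier \cite{CGR} found such a trajectory for $f_2=u^3+Rv$. The return method was then applied to further particular couplings in \cite{CGMR}, with a homogeneity argument, and to a cubic cascade of three equations in \cite{CG}.

Our starting point is the paper \cite{LB} of Le Balc'h. By a duality method, he proved the global null-controllability of \eqref{NL} for
\begin{equation}\tag{Odd}\label{Odd}
f_1=0,\qquad f_2=u^{2k+1}.
\end{equation}
He also proved local null-controllability when $f_1(0,\cdot)=0$ and $f_2=g_1(u)g_2(v)$, where $g_1$ vanishes to a finite odd order at $0$ and $g_2(0)\neq0$. Le Balc'h and Takahashi \cite{LBT} extended the method to $f_1=a_{11}u^{n_1}$, $f_2=a_{21}u^{n_2}+a_{22}v^{n_3}$. That system is locally null-controllable if and only if $a_{21}\neq0$ and $n_2$ is odd. To our knowledge, no criterion was available for general $f_1$, $f_2$. We also know of no positive result for real-valued solutions when $g$ vanishes to an even or infinite order.

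\subsection{A one-sided return method}
We show that the maximum principle is the only obstruction to local null-controllability. The proof has two ingredients.

The first is that \emph{the reference trajectory need not start from zero}. It must end exactly at zero, but it is enough to reach its initial state approximately. For this, $u$ may be treated in $\omega$ as a bounded measurable control, so only the range of $g$ matters. The end of the trajectory, in turn, needs no sign condition at all.

The second is a construction of this end for every $g$. We write
\[
G(\rho)=\int_0^1G'(c)1_{\{\rho>c\}}\,dc,
\]
and we build one function $\rho(t,x)$ such that each $1_{\{\rho>c\}}$ is the source of a compactly supported solution of the heat equation. The level sets of $\rho$ are the free boundaries of a parabolic obstacle problem. We estimate them up to their extinction, uniformly with respect to a small potential which accounts for the term $b(u,v)v$.

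\section{Main results}

\subsection{Definitions and usual properties}
We write $L=\partial_t-\Delta$, $Q_\tau=(0,\tau)\times\Omega$, and $\norm{\cdot}_\infty$ for any supremum norm. All equations in $\Omega$ carry homogeneous Dirichlet conditions. As in \cite{LB}, a \emph{solution} is a weak solution whose components lie in
$L^2(0,T;H^1_0(\Omega))\cap H^1(0,T;H^{-1}(\Omega))\cap L^\infty(Q_T)$. It is unique by Gronwall's lemma.

\begin{defi}
A system is \emph{globally null-controllable} if, for all initial data in $L^\infty(\Omega)$, there is $h\in L^2(Q_T)$ for which it has a solution vanishing at time $T$. It is \emph{locally null-controllable} if this holds for all data in a neighbourhood of $0$ in $L^\infty(\Omega)$.
\end{defi}

We use two known controllability results.

\begin{prop}[{\cite[Theorems 3.1 and 1.2]{FCZ}}]\label{heat}
Let $\omega'\subset\Omega$ be open and nonempty, $\tau\in(0,T]$ and $y_0\in L^\infty(\Omega)$. If $F:\R\to\R$ is globally Lipschitz and $F(0)=0$, there is $H\in L^\infty(Q_\tau)$ such that the solution of $Ly=F(y)+H1_{\omega'}$, $y(0)=y_0$, vanishes at time $\tau$. If $F=0$, one can take $\norm{H}_\infty\leq e^{C/\tau}\norm{y_0}_\infty$ with $C=C(\Omega,\omega',T)$.
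\end{prop}

\begin{prop}[{\cite[Lemma 6]{CGR}}]\label{linear}
Let $0<t_1<t_2<\tau$, let $\omega_0\subset\subset\omega$ be open and nonempty, and let $M>0$. There is $C>0$ with the following property. Let $A=(A_{ij})$ be a $2\times2$ matrix with $\norm{A_{ij}}_{L^\infty(Q_\tau)}\leq M$ and $A_{21}\geq1/M$ on $(t_1,t_2)\times\omega_0$, and let $\zeta_0\in L^2(\Omega)^2$. Then there is $k$ with $\norm{k}_\infty\leq C\norm{\zeta_0}_{L^2}$ such that the solution of $L\zeta=A\zeta+(k1_\omega,0)$, $\zeta(0)=\zeta_0$, vanishes at time $\tau$.
\end{prop}

Changing $\zeta_2$ into $-\zeta_2$ gives the same conclusion when $A_{21}\leq-1/M$.

\subsection{Main results}
The first theorem settles the local question for all $f_1$, $f_2$.

\begin{theo}\label{local}
System \eqref{NL} is locally null-controllable if and only if $g=f_2(\cdot,0)$ takes both positive and negative values on $\R$.

In that case there exist $\delta,C>0$ such that all data with $\norm{(u_0,v_0)}_\infty\leq\delta$ are steered to zero at time $T$ by a control with $\norm{h}_\infty\leq C$.
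\end{theo}

For the global question, we compare \eqref{NL} with the fully actuated system
\begin{equation}\tag{Full}\label{Full}
Lu=f_1(u,v)+h_11_\omega,\qquad Lv=f_2(u,v)+h_21_\omega.
\end{equation}

\begin{theo}\label{global}\leavevmode
\begin{enumerate}
\item Assume that $f_2(\cdot,v):\R\to\R$ is onto for every $v$. If $(u_0,v_0)\in L^\infty(\Omega)^2$ can be steered to zero for \eqref{Full} at some time $T'<T$ with bounded controls, then it can be steered to zero for \eqref{NL} at time $T$ with a bounded control.
\item Assume that $f_1$ depends only on $u$, and that $f_1'$ and $\partial_vf_2$ are bounded. Then \eqref{NL} is globally null-controllable if and only if $g(\R)=\R$. The controls can then be chosen bounded.
\end{enumerate}
\end{theo}

Finally, one scalar control can drive any number $m$ of further species, although they all diffuse at the same rate.

\begin{theo}\label{many}
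Let $g\in C^\infty(\R;\R^m)$ with $g(0)=0$, and consider
\begin{equation}\tag{Multi}\label{Multi}
Lu=h1_\omega,\qquad Lv=g(u),\qquad (u,v)(t,x)\in\R\times\R^m.
\end{equation}
This system is locally null-controllable if and only if $0$ is interior to the convex hull $\conv g(\R)$. It is globally null-controllable if and only if $\conv g(\R)=\R^m$. In both cases the controls can be chosen bounded.
\end{theo}

\begin{rmk}
Both main theorems of \cite{LB} follow from Theorem \ref{local}. This is clear for the local one. System \eqref{Odd} is invariant under $(u,v,h)\mapsto(\theta u,\theta^{2k+1}v,\theta h)$. Hence Theorem \ref{local} gives, for all bounded data, a null control with
\[
\norm{h}_\infty\leq C\big(\norm{u_0}_\infty+\norm{v_0}_\infty^{1/(2k+1)}\big).
\]
In \cite{LB}, this bound is proved in $L^p$ for $p<\infty$, and in $L^\infty$ when $\Omega$ is of class $C^{2,\alpha}$.
\end{rmk}

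\begin{app}
Take $f_1=0$. The coupling $f_2=u^2-u^3$ gives a globally null-controllable system, although it is nonnegative near $0$. So does the flat coupling $ue^{-1/u^2}$. The coupling $\sin^3u$ gives local but not global null-controllability. Theorem \ref{many} shows that
\[
Lu=h1_\omega,\qquad Lv_j=u^{2j+1}\quad(1\leq j\leq m)
\]
is globally null-controllable, because no nonzero odd polynomial is bounded below.
\end{app}

\begin{rmk}
Theorem \ref{local} does not say that small data have small controls, as \cite{LB,LBT} do for their power systems. This is false in general: if $f_2=u^2-u^3$ and $v_0>0$, then $u$ must exceed $1$ somewhere. We also keep all diffusion coefficients equal to $1$, whereas \cite{LBT} is stated for distinct ones.
\end{rmk}

\section{Local null-controllability for an arbitrary coupling}\label{sec:local}

In this section we deduce Theorem \ref{local} from the following key result, which is proved in Sections \ref{sec:traj} and \ref{sec:fb}.

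\begin{prop}\label{key}
Assume that $g\not\equiv0$, and let $\varepsilon>0$. There exist Lipschitz functions $\overline u$, $\overline v$ on $[0,\infty)\times\R^N$, with $\nabla^2\overline u\in L^\infty$, such that
\begin{enumerate}
\item $\overline u=\overline v=0$ if $t\geq\varepsilon$ or $|x|\geq\varepsilon$;
\item $L\overline v=f_2(\overline u,\overline v)$ in $(0,\infty)\times\R^N$;
\item $\norm{\overline v(0,\cdot)}_\infty+\norm{\Delta\overline v(0,\cdot)}_\infty\leq\varepsilon$;
\item $\partial_uf_2(\overline u,\overline v)\neq0$ at $(t,x)=(0,0)$.
\end{enumerate}
\end{prop}

\subsection{The obstruction}\label{sec:obs}
Suppose that $g\geq-M$ with $M\geq0$. Let $(u,v)$ be a solution such that $v_0$ is a positive constant, and let $B\geq\norm{b(u,v)}_\infty$. By \eqref{gb}, $Lv-b(u,v)v\geq-M$, so the maximum principle gives
\begin{equation}\label{obs}
v(T,\cdot)\geq e^{-BT}e^{T\Delta}v_0-MTe^{BT}.
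\end{equation}
If $M=0$, then $v(T,\cdot)>0$, however small $v_0$ is. If $g\leq0$, we argue on $-v$. The condition of Theorem \ref{local} is therefore necessary.

\subsection{First step of the proof: measurable values of $u$ as controls}
Consider the auxiliary system
\begin{equation}\label{aux}
Ly=f_1(y,v)+k1_\omega,\qquad Lv=f_2(y+w,v),
\end{equation}
with two controls $k,w\in L^\infty$, where $w$ vanishes for $x\notin\omega$. Adding a control to the state in this way is a classical device of geometric control; see \cite{AS} for its use in PDEs.

\begin{lem}\label{approx}
Let $(\widetilde y,\widetilde v)$ be a solution of \eqref{aux} on $(0,\tau)$. Let $u^*\in W^{2,\infty}(\Omega)$ have compact support in $\omega$, and let $\delta_1>0$. There exist $\delta,C>0$ with the following property. If $\norm{(u_0,v_0)-(\widetilde y,\widetilde v)(0)}_\infty\leq\delta$, there is $h$ with $\norm{h}_\infty\leq C$ such that \eqref{NL} has a solution on $(0,\tau)$ and
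\[
\norm{(u,v)(\tau)-(\widetilde y(\tau)+u^*,\widetilde v(\tau))}_\infty\leq\delta_1.
\]
\end{lem}

\begin{proof}
Choose a uniformly bounded sequence $w_n'\in C_c^\infty((0,\tau)\times\omega)$ converging to $w$ a.e., and put $w_n=w_n'+(1-n(\tau-t))_+u^*$. Then $w_n\to w$ in $L^{N+2}(Q_\tau)$. Moreover $w_n(\tau)=u^*$, and $w_n(0)=0$ for large $n$.

Modify $f_1$, $f_2$ outside a large ball so that they become globally Lipschitz. Let $(y_n,v_n)$ solve the modified system \eqref{aux} with controls $(k,w_n)$ and data $(u_0,v_0)$. Duhamel's formula, the bound $\norm{e^{t\Delta}}_{L^{N+2}\to L^\infty}\leq Ct^{-N/(2N+4)}$ and Gronwall's lemma give
\[
\sup_{t\in[0,\tau]}\norm{(y_n-\widetilde y,v_n-\widetilde v)(t)}_\infty\leq C\big(\delta+\norm{w_n-w}_{L^{N+2}(Q_\tau)}\big).
\]
Fix $n$ and $\delta$ so that the right-hand side is at most $\min(1,\delta_1)$. The modification then plays no role. The pair $(y_n+w_n,v_n)$ solves \eqref{NL} with
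\[
h=k+Lw_n+f_1(y_n,v_n)-f_1(y_n+w_n,v_n),
\]
since $h-k$ vanishes outside $\omega$. This control is bounded independently of the data.
\end{proof}

\subsection{Second step of the proof: join the reference trajectory}
The next lemma is the fixed point argument of \cite{CGR}. We repeat it because our trajectory is not smooth and does not start from zero.

\begin{lem}\label{join}
Let $(\overline u,\overline v)$ be a solution of \eqref{NL} on $(0,\tau)$ with a bounded control $\overline h$. Assume that it is continuous on $[0,\tau]\times\overline\Omega$ and that $\partial_uf_2(\overline u,\overline v)\neq0$ at some point of $[0,\tau]\times\omega$. There is $\delta_1>0$ such that every state within $\delta_1$ of $(\overline u,\overline v)(0)$ in $L^\infty$ can be steered to $(\overline u,\overline v)(\tau)$ at time $\tau$, with $\norm{h-\overline h}_\infty\leq1$.
\end{lem}

\begin{proof}
Let $\mathcal B=\{\xi\in L^2(Q_\tau)^2:\norm{\xi}_\infty\leq\nu\}$ and $f=(f_1,f_2)$. For $\nu$ small, the matrices $A_\xi=\int_0^1Df((\overline u,\overline v)+\theta\xi)\,d\theta$, $\xi\in\mathcal B$, satisfy the assumptions of Proposition \ref{linear} with common $t_1,t_2,\omega_0,M$, up to the sign of $A_{21}$.

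Let $\zeta_0$ be the difference of the initial states. Let $\Lambda(\xi)$ be the set of solutions of $L\zeta=A_\xi\zeta+(k1_\omega,0)$ with $\zeta(0)=\zeta_0$, $\zeta(\tau)=0$ and $\norm{k}_\infty\leq C\norm{\zeta_0}_{L^2}$. These sets are nonempty and convex. For $\delta_1$ small, the $L^\infty$ estimate and the Aubin--Lions lemma show that they lie in a fixed compact subset of $\mathcal B$. The graph of $\Lambda$ is closed, as one sees by taking weak-$*$ limits of the controls. Kakutani's theorem gives $\zeta\in\Lambda(\zeta)$, and $(\overline u,\overline v)+\zeta$ solves \eqref{NL} with $h=\overline h+k$.
\end{proof}

\subsection{The control on the whole interval $(0,T)$}
\begin{proof}[Proof of Theorem \ref{local}]
Assume that $g(u_-)<0<g(u_+)$. Choose $\beta>0$ such that
\begin{equation}\label{beta}
f_2(u_-,v)\leq-\beta\quad\text{and}\quad f_2(u_+,v)\geq\beta\qquad\text{for }|v|\leq\beta.
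\end{equation}
Take $x_0\in\omega$ and $\varepsilon<T/2$ with $B:=B(x_0,\varepsilon)\subset\subset\omega$ and $(1+2/T)\varepsilon\leq\beta$. Translate the functions of Proposition \ref{key} so that the origin moves to $(T/2,x_0)$. They solve \eqref{NL} on $(T/2,T)$ with the bounded control $\overline h=L\overline u-f_1(\overline u,\overline v)$, which vanishes outside $B$, and they vanish at time $T$. Put $(u^*,v^*)=(\overline u,\overline v)(T/2)$. Let $\delta_1$ be given by Lemma \ref{join} on $(T/2,T)$.

On $(0,T/2)$, set $\widetilde v=(2t/T)v^*$. Then $|\widetilde v|\leq\beta$ and $|L\widetilde v|\leq\beta$. For $x\in B$, let $w(t,x)$ be the smallest number between $u_-$ and $u_+$ such that $f_2(w,\widetilde v)=L\widetilde v$. It exists by \eqref{beta}. It is measurable, being a lower semicontinuous function of $(\widetilde v,L\widetilde v)$. Set $w=0$ for $x\notin B$.

Then $(0,\widetilde v)$ solves \eqref{aux} with $k=-f_1(0,\widetilde v)$, and it goes from $(0,0)$ to $(0,v^*)$. Lemma \ref{approx} brings all small data within $\delta_1$ of $(u^*,v^*)$ at time $T/2$. Lemma \ref{join} then brings them to zero at time $T$. Both controls are uniformly bounded.
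\end{proof}

\section{Global null-controllability}

\begin{proof}[Proof of Theorem \ref{global}]
(1) Let $(\widetilde y,\widetilde v)$ be a solution of \eqref{Full} going from $(u_0,v_0)$ to zero in time $T'$, with bounded controls. Put $F=f_2(\widetilde y,\widetilde v)+h_21_\omega\in L^\infty$. By surjectivity and compactness, there is $M$ such that $f_2([-M,M],v)$ contains $[-\norm{F}_\infty,\norm{F}_\infty]$ whenever $|v|\leq\norm{\widetilde v}_\infty$. As above, we find a bounded measurable $w$, zero outside $\omega$, with $f_2(\widetilde y+w,\widetilde v)=F$.

Thus $(\widetilde y,\widetilde v)$ solves \eqref{aux} with $k=h_1$. By Lemma \ref{approx} with $u^*=0$, a bounded control brings the solution of \eqref{NL} arbitrarily close to zero in $L^\infty$ at time $T'$. We conclude with Theorem \ref{local} on $(T',T)$.

(2) Here $b$ is bounded. If $g$ is not onto, it is bounded on one side, say $g\geq-M$. Then \eqref{obs} shows that large constants $v_0$ cannot be steered to zero.

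If $g$ is onto, so is every $f_2(\cdot,v)$, and by (1) it suffices to control \eqref{Full} in time $T/2$. On $(0,T/4)$, take $h_2=0$ and steer $u$ to zero by Proposition \ref{heat}. The component $v$ exists and is bounded, because $\partial_vf_2$ is bounded. On $(T/4,T/2)$, take $h_1=0$, so that $u$ stays zero, and steer $v$ to zero by Proposition \ref{heat} with $F=f_2(0,\cdot)$.
\end{proof}

\section{A trajectory which vanishes in finite time}\label{sec:traj}

We turn to Proposition \ref{key}. We first give a short proof when $g$ has a zero of finite order, which covers all analytic couplings. The general proof does not depend on it.

\subsection{Couplings of finite order}
Write $g=\alpha\gamma^n$ near $0$, where $\alpha\neq0$, $n\geq1$, and $\gamma$ is smooth with $\gamma(0)=0$, $\gamma'(0)=1$. For $\tau>0$ small, put $d=\tau-t-|x|^2/(4N)$. Let $\overline v=-\alpha e^{-n/d}$ where $d>0$, and $\overline v=0$ elsewhere. Where $d>0$,
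\[
L\overline v=\alpha e^{-n/d}\,\Pi,\qquad \Pi=\frac{n}{2d^2}+\frac{|x|^2}{4N^2}\,\frac{n^2-2nd}{d^4}\geq\frac1{2\tau^2}.
\]
For $|u|\leq1$, let $E(t,x,u)=e^{-1/d}(\Pi+b(u,\overline v))^{1/n}$ where $d>0$, and $E=0$ elsewhere. Since $\Pi+b\geq1$, every derivative of $E$ is bounded by $e^{-1/d}$ times a power of $1/d$. So $E$ is smooth, and $E$ and $\partial_uE$ tend uniformly to $0$ as $\tau\to0$.

By the contraction principle and the implicit function theorem, the equation $\gamma(u)=E(t,x,u)$ has a unique small solution $\overline u(t,x)$. It is smooth and vanishes where $d\leq0$. For small $u$ we have
\[
f_2(u,\overline v)-L\overline v=\alpha\big(\gamma(u)^n-E(t,x,u)^n\big).
\]
This gives (2). It also gives $\partial_uf_2(\overline u,\overline v)=\alpha nE^{n-1}(\gamma'-\partial_uE)\neq0$ where $d>0$, hence (4). Points (1) and (3) hold for $\tau$ small.

\subsection{A linear statement}
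From now on, $r=|x|$ and subscripts denote partial derivatives. Given $\kappa,t_*>0$, we call a potential $a$ \emph{admissible} if $a(t,x)=A(t,|x|^2)$ with $A\in C^\infty(\R^2)$, and
\[
|a|\leq\kappa,\qquad|a_t|\leq\kappa,\qquad|a_r|\leq\kappa r,\qquad a=0\ \text{ for }t\leq t_*/2.
\]
We write $L_a=L-a$.

\begin{prop}\label{foliation}
There exist $\kappa,t_*,C_0>0$, depending only on $N$, with the following property. To each admissible $a$ one can associate a function $\rho$ with values in $[0,1]$ and, for each $G\in C^\infty([0,1])$ with $G(0)=0$, a function $V_G$. These functions are Lipschitz on $[0,\infty)\times\R^N$, radial in $x$, zero if $t\geq1$ or $r\geq2$, and they satisfy:
\begin{enumerate}
\item $L_aV_G=G(\rho)$ in $(0,\infty)\times\R^N$.
\item $|\rho_t|+|\rho_r|/r\leq C_0$, and $\rho(t,0)=1$ for $t\leq2t_*$.
\item $\norm{V_G}_\infty+\norm{\partial_tV_G}_\infty+\norm{r^{-1}\partial_rV_G}_\infty+\norm{\Delta V_G}_\infty\leq C_0\norm{G'}_{L^1}$. If $G(1)=0$, then also $\norm{V_G}_\infty\leq C_0\norm{G}_{L^1}$.
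\item If $U\in C^\infty([0,1])$ is constant near $0$ and near $1$, then $\nabla^2(U(\rho))$ is bounded on $(t_*,\infty)\times\R^N$, independently of $a$.
\item For every $t_0$, the values of $\rho$ and $V_G$ for $t\leq t_0$ depend only on those of $a$ for $t\leq t_0$.
\end{enumerate}
\end{prop}

The function $\rho$ does not depend on $G$. This is why $g$ never has to be inverted. We prove the proposition in Section \ref{sec:fb}, and apply it first.

\subsection{Arbitrary couplings}
\begin{proof}[Proof of Proposition \ref{key}]
\textbf{Step 1: the profile.} The total variation of $g$ between $0$ and $u$ is continuous in $u$ and not identically zero. Pick $u$ for which it lies in $(0,\varepsilon/C_0]$, and then $u_*$ between $0$ and $u$ with $g'(u_*)\neq0$. Let $U\in C^\infty([0,1])$ be monotone, equal to $0$ near $0$ and to $u_*$ near $1$. Then $G=g\circ U$ satisfies $G(0)=0$ and $C_0\norm{G'}_{L^1}\leq\varepsilon$.

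\textbf{Step 2: the potential.} We use Tonelli's method of delays. Let $\chi(t)$ be smooth, zero for $t\leq t_*/2$ and equal to $1$ for $t\geq t_*$. For $\lambda\in(0,1]$ and $a$ admissible, define
\[
F[a](t,\pm|x|^2)=\chi(t)\,b\big(U(\rho),\lambda^2V_G\big)(t,x),
\]
and $F[a]=0$ for $t\leq0$. By (2) and (3), $F[a]$ is bounded and Lipschitz on $\R^2$, uniformly in $a$ and $\lambda$. Let $j_n\geq0$ be a mollifier supported in $[1/n,2/n]\times[-1/n,1/n]$, and set
\[
(\mathcal T_na)(t,x)=\lambda^2\,(j_n*F[a])(t,|x|^2).
\]
For $\lambda$ small, independently of $n$, the map $\mathcal T_n$ preserves admissibility. By (5), if two potentials agree for $t\leq t_0$, their images agree for $t\leq t_0+1/n$. If $t_0\geq1$, their images agree everywhere. Hence $a_n:=\mathcal T_n^{\,n+1}(0)$ is a fixed point of $\mathcal T_n$.

Let $\rho_n$, $V_n$ be the functions associated with $a_n$. By Ascoli's theorem, along a subsequence, $U(\rho_n)\to\widehat u$ and $V_n\to\widehat v$ uniformly. Then $a_n\to\lambda^2\chi\,b(\widehat u,\lambda^2\widehat v)$ uniformly. Passing to the limit in (1) and using \eqref{gb}, we get
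\[
L\widehat v=g(\widehat u)+\lambda^2b(\widehat u,\lambda^2\widehat v)\widehat v=f_2(\widehat u,\lambda^2\widehat v)\qquad\text{for }t>t_*.
\]
The limits are Lipschitz, $\nabla^2\widehat u$ is bounded for $t>t_*$, $\widehat u(t_*,0)=u_*$, and $\norm{\widehat v(t_*)}_\infty+\norm{\Delta\widehat v(t_*)}_\infty\leq\varepsilon$.

\textbf{Step 3: scaling.} Set
\[
\overline u(t,x)=\widehat u(t_*+t/\lambda^2,x/\lambda),\qquad\overline v(t,x)=\lambda^2\,\widehat v(t_*+t/\lambda^2,x/\lambda).
\]
Points (2) and (3) of Proposition \ref{key} hold. Points (1) and (4) hold if $\lambda$ was chosen small enough, because $|\overline v|\leq\lambda^2\varepsilon$ and $\partial_uf_2(u_*,0)=g'(u_*)\neq0$.
\end{proof}

\section{A family of free boundaries}\label{sec:fb}

This section proves Proposition \ref{foliation}.

\subsection{The free boundary problem}
Fix a concave nondecreasing $\varphi\in C^\infty([0,\infty))$ with $\varphi(\theta)=\theta-\theta^2/4$ on $[0,1]$ and $\varphi=1$ on $[3,\infty)$. It satisfies $\varphi/2\leq1-\varphi'\leq2\varphi$. Let $\eta>0$ be small, depending only on $N$, and put
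\[
\kappa=\eta/4,\qquad t_*=\eta/20,\qquad\Phi(\xi)=\eta\int_0^\xi\varphi(\theta/\eta)\,d\theta.
\]
Below, $C$ depends only on $N$ and $\eta$, while $c_N$ and $C_N$ depend only on $N$.

For $a$ admissible and $R\in[1,2]$, we look for a radius $s(t)=s(t,R)$ and a radial function $W=W(t,x,R)$ such that
\begin{equation}\label{FB}
\left\{\begin{array}{ll}
L_aW=-1&\text{for }r<s(t),\\
W=W_r=0&\text{for }r=s(t),\\
s(0)=R,\quad W(0,x)=R^2\Phi(\xi),&\xi:=(1-r^2/R^2)/2.
\end{array}\right.
\end{equation}
For $a=0$, this is the oxygen consumption problem of Crank and Gupta \cite{CrG}, and $-W_t$ solves the supercooled Stefan problem. Singularities of the latter were studied by Herrero and Vel\'azquez \cite{HV}, and Engelstein, Kim and Munoz \cite{EKM} proved that the freezing time is $C^1$. We do not use these results. We need second order bounds that are uniform in $a$, and we derive them directly for our initial data. The following routine lemma is proved in Appendix \ref{app:local}.

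\begin{lem}\label{exist}
Problem \eqref{FB} has a solution on an interval $[0,T_R)$ with the following properties.
\begin{enumerate}
\item The radius $s$ is positive and $C^1$ in $t$. The functions $W$, $W_t$, $W_r/r$ are continuous for $0\leq t<T_R$, $r\leq s(t)$.
\item The set $\{(t,R):t<T_R\}$ is relatively open. For $t>0$, $s$ is smooth in $(t,R)$, and $W$ is smooth in $(t,x,R)$ up to $r=s$.
\item The solution up to time $t_0$ depends only on $a$ up to time $t_0$. For $t\leq t_*/2$, it satisfies $W(t,x,R)=R^2W(t/R^2,x/R,1)$.
\item If $T_R<\infty$, then $1/s+|s_t|$ is unbounded on $[0,T_R)$.
\end{enumerate}
\end{lem}

We introduce
\[
z=-W_t,\qquad Z=W_R,\qquad P=-W_r,\qquad q=P/r,\qquad L_a'=L_a-\frac2r\partial_r.
\]
On radial functions, $L_a'$ is the operator $L_a$ of $\R^{N+2}$, so it obeys the maximum principle. From \eqref{FB} we compute
\begin{gather}
L_az=-a_tW,\qquad L_aZ=0,\qquad L_aP=-\frac{N-1}{r^2}P-a_rW,\label{eqs1}\\
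L_a'q=-\frac{a_r}rW,\qquad L_a'W=2q-1,\qquad z=1-aW+Nq+rq_r.\label{eqs2}
\end{gather}
Differentiating the boundary conditions gives, on $r=s(t)$,
\begin{equation}\label{bdry}
z=Z=P=0,\qquad P_r=-1,\qquad z_r=s_t,\qquad Z_r=-s_R.
\end{equation}
We shall repeatedly use that a nonnegative function which vanishes on $r=s(t)$ has a nonpositive radial derivative there.

For small $t$, Lemma \ref{exist}(3) gives $RZ=2W+r^2q+2tz$, so $Z$ is continuous up to $t=0$. At $t=0$,
\[
q=\Phi'(\xi),\qquad z=1-\Phi''+2\xi\Phi''+Nq,\qquad Z=R\big(2\Phi+(1-2\xi)\Phi'\big).
\]
Since $\Phi'$ is concave and nondecreasing, $0\leq\xi\Phi''\leq\Phi'$ and $\xi\Phi'/2\leq\Phi\leq\xi\Phi'$. Therefore, at $t=0$,
\begin{equation}\label{init}
0\leq q\leq\eta,\qquad0\leq W\leq2q,\qquad\frac q{2\eta}\leq z\leq Cq,\qquad\frac q2\leq Z\leq2q.
\end{equation}
Moreover, $q(0,\cdot)$ is nonincreasing in $r$, and equal to $\eta$ for $r\leq3R/4$.

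\subsection{The speed of the free boundary}

\begin{lem}\label{speed}
We have $2t_*<T_R<1$, and $s(t)$ decreases to $0$ as $t\to T_R$. For $r\leq s(t)$, we have $0\leq W\leq\eta s^2$ and $0\leq q,z,Z\leq C$. There is a nondecreasing function $K(t)\geq1/(\eta s(t))$ such that
\begin{equation}\label{K}
C^{-1}K\leq-s_t\leq CK,\qquad C^{-1}K\leq s_R\leq CK.
\end{equation}
\end{lem}

\begin{proof}
In Steps 1 to 4, we work on $0\leq t<\min(T_R,1)$.

\textbf{Step 1: signs.} By \eqref{eqs1}, \eqref{eqs2}, \eqref{init} and the maximum principle,
\[
|W|\leq e^{\kappa}(2\eta+1)\leq2,\qquad|q|\leq e^\kappa(\eta+2\kappa)\leq2\eta,\qquad0\leq Z\leq C.
\]
Hence $L_a(z-W)=1-a_tW$, $L_a(CZ-z-W)=1+a_tW$ and $L_a'(4q-W)=1-2q-4a_rW/r$ are nonnegative. With \eqref{init}, this yields
\begin{equation}\label{comp}
z\geq W,\qquad z+W\leq CZ,\qquad W\leq4q.
\end{equation}
The last inequality reads $(e^{r^2/8}W)_r\leq0$. So $W\geq0$, and then $q\geq0$ and $0\leq z\leq C$. Integrating $q\leq2\eta$ gives $W\leq\eta s^2$. The first two inequalities and \eqref{bdry} give
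\begin{equation}\label{stsR}
0\leq-s_t\leq Cs_R.
\end{equation}
In particular $s\leq2$.

\textbf{Step 2: the size of $q$.} Let $q^0$ solve $L_0'q^0=0$ for $r<s(t)$, with $q^0=0$ on $r=s(t)$ and $q^0(0)=q(0)$. Since $s$ is $C^1$, the $L^p$ theory in the variable $x/s(t)$ shows that $q^0$ exists and that its gradient is continuous up to the parabolic boundary. By \eqref{eqs2} and \eqref{comp}, $|L_0'q|\leq5\kappa q$. Comparison with $e^{\pm5\kappa t}q^0$ gives
\begin{equation}\label{qq0}
q^0/2\leq q\leq2q^0.
\end{equation}
The derivative $q^0_r$ solves $(L_0'+(N+1)/r^2)q^0_r=0$, and it is nonpositive for $t=0$, for $r=0$ and for $r=s$. So $q^0_r\leq0$. Thus $\mu(t):=q^0(t,0)=\max q^0(t,\cdot)$ is nonincreasing and at most $\eta$.

Extend $q^0$ and $\mu$ by the constant $\eta$ to negative times. Then $q^0$ solves the heat equation of $\R^{N+2}$ in the cylinder $(-\infty,t]\times\{r<3s(t)/4\}$. The interior derivative estimate and Harnack's inequality give, with $s=s(t)$,
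\begin{equation}\label{harnack}
|\mu'(t)|\leq\frac{C_N\eta}{s^2}\leq\frac1{2s^2},\qquad\mu(t)\geq q^0(t,s/2)\geq c_N\,\mu(t-s^2)\geq c_N\,\mu(t).
\end{equation}
By iteration, $\mu$ is bounded below by a positive constant as long as $s$ is. We set
\[
K=\frac1{\mu s}.
\]
This function is nondecreasing, and $K\geq1/(\eta s)$.

\textbf{Step 3: lower bound.} Let $M=1/(8\mu)$ and $\psi=z-Mq-W$. By \eqref{qq0}, $Mq\leq1/4$. By \eqref{init}, $\psi\geq0$ at $t=0$, and $\psi=0$ on $r=s$. We have
\[
L_a\psi=\Big(1-a_tW+M\frac{a_r}rW\Big)-\frac{2M}rq_r-M'q.
\]
The bracket is positive, since $W\leq2$ and $MW\leq4Mq\leq1$. By \eqref{qq0} and \eqref{harnack}, $M'q\leq2M|\mu'|\leq M/s^2$. At a point where $\psi<0$, the last identity in \eqref{eqs2} gives
\[
-rq_r\geq1-aW-z>1-2W-Mq\geq1/2.
\]
At such a point, $r>0$ and $-2Mq_r/r\geq M/s^2$, so $L_a\psi>0$. Hence $e^{-\kappa t}\psi$ has no negative minimum, and $\psi\geq0$. By \eqref{bdry},
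\begin{equation}\label{lower}
-s_t\geq\frac Ms=\frac K8\geq\frac1{8\eta s}\geq\frac{4N}s.
\end{equation}

\textbf{Step 4: upper bound.} Consider the region $s/2<r<s$. There, \eqref{eqs1} and \eqref{comp} give
\[
L_aP\geq-\Big(\frac{4(N-1)}{s^2}+4\kappa\Big)P\geq-\frac{4N}{s^2}P.
\]
By \eqref{lower}, $K'/K\geq-s_t/s\geq4N/s^2$. Therefore $L_a(KP)\geq0$. On $r=s/2$, we have $KP=q/(2\mu)\geq c_N/4$ by \eqref{qq0} and \eqref{harnack}. At $t=0$, we have $KP\geq q/(2\eta)$. So $Z\leq CKP$ on the parabolic boundary of the region, and hence inside it. By \eqref{bdry}, $s_R\leq CK$. Together with \eqref{stsR} and \eqref{lower}, this proves \eqref{K}.

\textbf{Step 5: extinction.} By \eqref{lower}, $s^2\leq4-t/(4\eta)$, so $T_R\leq16\eta<1$. If $s$ did not tend to $0$, then $K$ would be bounded by Step 2. So would $1/s+|s_t|$, which contradicts Lemma \ref{exist}(4). Finally, $W(t,0)$ goes from $R^2\Phi(1/2)\geq\eta/4$ to $0$, at the rate $z(t,0)=1-aW+Nq\leq2$. Thus $T_R\geq\eta/8>2t_*$.
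\end{proof}

\subsection{A second order estimate}

\begin{lem}\label{second}
For $t_*\leq t<T_R$, we have $|s_{RR}|\leq CK^3$.
\end{lem}

\begin{proof}
Fix $t_0\in[t_*,T_R)$ and put $\ell=1/K(t_0)$. Then $\ell\leq\eta s(t_0)$ and $\ell^2\leq t_*/2$. Since $K$ is nondecreasing,
\begin{equation}\label{past}
|s_t|+s_R\leq C/\ell\qquad\text{for all }t\leq t_0.
\end{equation}

\textbf{Step 1: boundary identities.} Let $Y=W_{RR}$, so that $L_aY=0$. Differentiate the relation $Z=0$ on $r=s$ with respect to $R$ and $t$, and the relation $Z_r=-s_R$ with respect to $R$. Using also $L_aZ=0$, we find on $r=s$
\[
Y=s_R^2,\qquad Z_{rr}=s_R\Big(s_t+\frac{N-1}s\Big),\qquad Y_r+s_RZ_{rr}=-s_{RR}.
\]
So the function $S=Y-Z_r^2$ vanishes on $r=s$, and there
\begin{equation}\label{sRR}
s_{RR}=-S_r+s_R^2\Big(s_t+\frac{N-1}s\Big).
\end{equation}
For $0<r<s$, it satisfies
\begin{equation}\label{eqS}
L_aS=2Z_{rr}^2+\Big(\frac{2(N-1)}{r^2}-a\Big)Z_r^2-2a_rZZ_r.
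\end{equation}
At time $t_*/2$, the function $Y$ does not depend on $a$ and is bounded uniformly in $R$. By \eqref{past} and the maximum principle, $|Y|\leq C/\ell^2$ for $t_*/2\leq t\leq t_0$.

\textbf{Step 2: estimates at scale $\ell$.} Use the coordinates $\theta=(t-t_0)/\ell^2\in(-1,0]$ and $y=(s(t)-r)/\ell\in[0,1)$. In this rectangle $r\geq\ell$, and
\[
\ell^2L_a=\partial_\theta-\partial_y^2+\ell\Big(s_t+\frac{N-1}r\Big)\partial_y-\ell^2a.
\]
The coefficients are bounded by \eqref{past}. Let $F$ vanish on $y=0$, and let $3<p<\infty$. By the local $L^p$ estimate \cite[Chapter IV, \S10]{LSU}, bounds for $F$ and $\ell^2L_aF$ in $L^p$ of a rectangle $(-c,0)\times(0,c)$ give bounds for $F_\theta$ and $F_{yy}$ in $L^p$ of any smaller rectangle of this form. By the embedding \cite[Chapter II, Lemma 3.3]{LSU}, they also give a uniform bound for $F_y$ there.

Apply this first to $F=Z$ with $p=8$. It bounds $\ell Z_r$ in $L^\infty$ and $\ell^2Z_{rr}$ in $L^8$. Then $F=\ell^2S$ is bounded, and $\ell^2L_aF$ is bounded in $L^4$ by \eqref{eqS}. A second application, with $p=4$, gives $|S_r|\leq C/\ell^3$ at $(t_0,s(t_0))$. We conclude with \eqref{sRR} and \eqref{past}.
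\end{proof}

\subsection{Superposition}
\begin{proof}[Proof of Proposition \ref{foliation}]
Extend $s$ by $0$ for $t\geq T_R$, and $W$ by $0$ outside $D_R=\{(t,x):r<s(t,R)\}$. The extended radius is continuous in $(t,R)$. Indeed, if $t\geq T_R$, pick $t'<T_R$ with $s(t',R)$ small, and use the monotonicity in time and the continuity at $(t',R)$. By \eqref{K}, $s$ is nondecreasing in $R$, and strictly so where it is positive.

Since $W$ and $\nabla W$ vanish on $r=s$, and $W\leq\eta s^2$, the extended function $W$ is continuous and
\[
L_aW=-1_{D_R}\qquad\text{in }(0,\infty)\times\R^N.
\]
By Lemma \ref{speed}, $W$ is Lipschitz in $(t,x,R)$, and $W$, $W_t$, $W_r/r$, $W_R$, $\Delta W$ are bounded by $C$. We define
\[
\rho=\int_1^21_{D_R}\,dR,\qquad V_G=-\int_1^2G'(2-R)\,W(\cdot,\cdot,R)\,dR.
\]
Both vanish if $t\geq1$ or $r\geq2$. The sets $D_R$ increase with $R$, so
\[
L_aV_G=\int_{2-\rho}^2G'(2-R)\,dR=G(\rho).
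\]
This is (1). The first bound in (3) follows from the bounds on $W$. If $G(1)=0$, an integration by parts gives $V_G=-\int_1^2G(2-R)W_R\,dR$, hence the second. Point (5) follows from Lemma \ref{exist}(3).

Let $r>0$. Then $\rho=1$ if $r\leq s(t,1)$, $\rho=0$ if $r\geq s(t,2)$, and otherwise $\rho$ is the unique solution of $s(t,2-\rho)=r$. So $\rho$ is continuous on $\{r>0\}$. Where $0<\rho<1$ and $t>0$, it is smooth, with
\[
\rho_t=\frac{s_t}{s_R},\qquad\rho_r=-\frac1{s_R},\qquad\rho_{rr}=\frac{s_{RR}}{s_R^3}.
\]
Lemmas \ref{speed} and \ref{second} give $|\rho_t|\leq C$, $|\rho_r|\leq Cr$, and $|\rho_{rr}|\leq C$ for $t\geq t_*$. By monotone convergence, $\rho(t,0)=\lim_{r\to0}\rho(t,r)$. Hence $\rho$ is Lipschitz everywhere, and (2) follows since $T_R>2t_*$.

Finally, let $U$ be as in (4). The function $U(\rho)$ is smooth for $r>0$, with a bounded Hessian for $t>t_*$. Its gradient is $O(r)$, so its distributional Hessian has no singular part on $r=0$. This proves (4).
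\end{proof}

\section{A generalization to any number of species}

We prove Theorem \ref{many}. Put $\mathcal C=\conv g(\R)$, and equip $\R^m$ with the maximum norm.

\subsection{Necessity and a reduction}
If $0$ is not interior to $\mathcal C$, there is $\nu\neq0$ with $\nu\cdot g\geq0$. If $\mathcal C\neq\R^m$, there is $\nu\neq0$ such that $\nu\cdot g$ is bounded below. In both cases, Section \ref{sec:obs} applies to $(u,\nu\cdot v)$. So the conditions are necessary.

Conversely, Proposition \ref{heat} steers $u$ to zero at time $T/2$. The state $v(T/2)$ is then bounded, and it is small if the data are small. Since $T$ is arbitrary, both sufficiency statements follow from the next result.

\begin{prop}
There is $C_1=C_1(\Omega,\omega,T)$ with the following property. If $\beta>0$, $[-\beta,\beta]^m\subset\mathcal C$ and $C_1\norm{v_0}_\infty\leq\beta$, then a bounded control steers $(0,v_0)$ to zero at time $T$ for \eqref{Multi}.
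\end{prop}

To prove it, we construct a Lipschitz function $u$, compactly supported in $(0,T)\times\omega$, such that $\nabla^2u$ is bounded and $v(T)=0$. The control is then $h=Lu$. Fix two disjoint balls $B_1,B_2\subset\subset\omega$, and let $x_0$ be the centre of $B_1$.

\subsection{First step of the proof: the reference trajectory}
The vectors $g'(c)$, $c\in\R$, span $\R^m$, since otherwise $\mathcal C$ would lie in a hyperplane. Choose $c_1,\dots,c_m$ such that $(g'(c_i))_i$ is a basis. Let $U\in C_c^\infty(0,1)$ take each value $c_i$ on some open interval, with $|U|\leq\max|c_i|$. Apply Proposition \ref{foliation} with $a=0$ to each component of $G=g\circ U$. For $t\geq T/2$, set
\[
(\overline u,\overline v)(t,x)=\big(U(\rho),\lambda^2V_G\big)\Big(t_*+\frac{t-T/2}{\lambda^2},\frac{x-x_0}\lambda\Big).
\]
We fix $\lambda$, independently of $U$, so that the support is a compact subset of $[T/2,T)\times B_1$. Then $L\overline v=g(\overline u)$.

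At the time $t_1=T/2+\lambda^2t_*$, the function $\rho$ takes all values in $[0,1]$. So there are $t_2\in(t_1,T)$ and disjoint balls $\omega_i\subset B_1$ such that $\overline u=c_i$ on $(t_1,t_2)\times\omega_i$. Moreover $\norm{\overline v}_\infty\leq C\norm{G}_{L^1}$, which is as small as we wish if the support of $U$ is short.

\subsection{Second step of the proof: convexification}
By Proposition \ref{heat}, a source $H$ supported in $B_2$ steers $v_0$ to $0$ on $(0,T/2)$ for the heat equation, with $|H|\leq C_1\norm{v_0}_\infty\leq\beta$. On $(T/2,t_1)$, let $H$ be a source supported in $B_2$ that steers $-\overline v(T/2)$ to $0$. We fix $U$ so that $|H|\leq\beta$ there too. The solution of
\[
Lv=H+g(\overline u)1_{t>T/2},\qquad v(0)=v_0,
\]
then satisfies $v(t_1)=\overline v(t_1)$.

The cube $[-\beta,\beta]^m$ lies in the convex hull of finitely many points $g(e_j)$. Cut $(0,t_1)\times B_2$ into finitely many cells of diameter at most $1/n$. The mean of $H$ on a cell is a convex combination $\sum_j\theta_jg(e_j)$. Split the cell into parts of relative measures $\theta_j$, and let $w_n=e_j$ on the $j$-th part. Then $g(w_n)\rightharpoonup H$ weakly in $L^{N+2}$. This remains true if we replace $w_n$ by a close enough element of $C_c^\infty((0,t_1)\times B_2)$ with the same bound.

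Extend $\overline u$ by $(1-n(T/2-t))_+\overline u(T/2)$ for $t<T/2$, and let $u_n$ be the sum of this extension and $w_n$. The two supports are disjoint, so $g(u_n)\rightharpoonup H+g(\overline u)1_{t>T/2}$. The map from the source to $v(t_1)$ is compact from $L^{N+2}$ to $L^\infty$. Hence, with $u=u_n$ on $(0,t_1)$ and $n$ large, $\delta_1:=\norm{v(t_1)-\overline v(t_1)}_\infty$ is as small as we wish.

\subsection{Third step of the proof: exact correction}
We iterate in time, in the spirit of \cite{LTT,ACU}. Cut $(t_1,t_2)$ into consecutive intervals $I_j$, $j\geq1$, of lengths proportional to $j^{-2}$. On $I_j$, take $u=\overline u+\sum_ik_{ij}$ with $k_{ij}\in C_c^\infty(I_j\times\omega_i)$. As long as $|k_{ij}|\leq1$,
\[
L(v-\overline v)=\sum_i\big(g(c_i+k_{ij})-g(c_i)\big)=\sum_ik_{ij}\,g'(c_i)+O\Big(\sum_ik_{ij}^2\Big).
\]
Let $\delta_j$ be the $L^\infty$ norm of $v-\overline v$ at the beginning of $I_j$. By Lemma \ref{smooth} below, we can choose $k_{ij}$ as a null control of the heat equation for the $i$-th coordinate of this state in the basis $(g'(c_i))_i$. We obtain, with $C$ independent of $j$,
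\[
\norm{k_{ij}}_{C^2}\leq e^{Cj^2}\delta_j,\qquad\text{and}\qquad\delta_{j+1}\leq e^{Cj^2}\delta_j^2\quad\text{if }e^{Cj^2}\delta_j\leq1.
\]
Take $\delta_1\leq e^{-10C}$. By induction,
\[
2^{-j}\log\delta_j\leq\tfrac12\log\delta_1+C\sum_{l<j}l^22^{-l-1}\leq-2C.
\]
So $e^{Cj^2}\delta_j\leq e^{C(j^2-2^{j+1})}$ is at most $1$ and tends to $0$. The total correction $\sum_{i,j}k_{ij}$ is therefore of class $C^2$, and $v(t_2)=\overline v(t_2)$. Taking $u=\overline u$ on $(t_2,T)$ gives $(u,v)(T)=0$. This proves the proposition and Theorem \ref{many}. \qed

\appendix
\section{Two auxiliary proofs}

\subsection{Proof of Lemma \ref{exist}}\label{app:local}
We pass to the unit ball $B$, with the variables $y=x/s$ and $\sigma=\int_0^ts^{-2}$, and we take $\zeta=1-\Delta W$ as the unknown. For $\zeta$ radial, let $\Psi[\zeta]$ solve $\Delta\Psi=1-\zeta$ in $B$, $\Psi=0$ on $\partial B$. Consider
\begin{equation}\label{semi}
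\zeta_\sigma-\Delta\zeta=\zeta_r(1)\,y\cdot\nabla\zeta-s^2\Delta\big(a(t,sy)\Psi[\zeta]\big),\qquad s_\sigma=\zeta_r(1)\,s,\qquad t_\sigma=s^2,
\end{equation}
with $\zeta=0$ on $\partial B$. The data at $\sigma=0$ are $s=R$, $t=0$ and $\zeta=1-\Delta_y[\Phi((1-|y|^2)/2)]$. This last function is smooth, independent of $R$, and zero on $\partial B$.

Let $X$ be the space of radial functions in $L^p(B)$, with $p>N$. Choose $\gamma<1$ so that the fractional domain $X^\gamma$ of the Dirichlet Laplacian embeds in $C^1(\overline B)$. The right-hand side of \eqref{semi} is a smooth map from $X^\gamma\times\R^2$ to $X\times\R^2$, and it is Lipschitz on bounded sets. By \cite[Sections 3.3 and 3.4]{H}, there is a unique maximal solution, continuous with values in $X^\gamma\times\R^2$. It can be continued as long as it stays bounded. Its domain in $(\sigma,R)$ is open, and it is smooth in $(\sigma,R)$ for $\sigma>0$. Elliptic regularity then gives smoothness in $(\sigma,y,R)$. Clearly $s>0$, so we may use $t$ as the time variable.

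Set $W(t,x)=s^2\Psi[\zeta](x/s)$ and $\widehat z(t,x)=\zeta(x/s)$. Then
\[
\Delta W=1-\widehat z,\qquad L\widehat z=-\Delta(aW),\qquad\text{and}\quad W=\widehat z=0,\ \ \widehat z_r=s_t\ \text{ on }r=s.
\]
The flux $I(t)=\int_{r<s}(1-\widehat z)\,dx=\int_{r=s}W_r$ satisfies
\[
I'=\int_{r=s}(s_t-\widehat z_r+aW_r)=a(t,s)I,\qquad I(0)=0.
\]
So $W_r=0$ on $r=s$, and then $W_t=0$ there. The function $W_t-aW+\widehat z$ is harmonic in $x$ and vanishes on $r=s$, so it is zero. This is \eqref{FB}.

Points (1) and (2) follow, using $W_r/r=\int_0^1\Delta W(t,\theta x)\theta^{N-1}d\theta$. Point (3) follows from uniqueness for \eqref{semi}; note that $\zeta$ does not depend on $R$ while $a=0$. For (4), suppose that $T_R<\infty$ and that $1/s+|s_t|$ is bounded. Then $\sigma$, $s$ and $\zeta_r(1)=ss_t$ are bounded. The right-hand side of the first equation of \eqref{semi} is thus at most $C(1+\norm{\zeta}_{X^\gamma})$ in $X$. The singular Gronwall lemma bounds $\zeta$ in $X^\gamma$, which contradicts maximality. \qed

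\subsection{Smooth controls for the heat equation}

\begin{lem}\label{smooth}
In Proposition \ref{heat} with $F=0$, one can take $H\in C_c^\infty((0,\tau)\times\omega')$ with $\norm{H}_{C^2}\leq e^{C/\tau}\norm{y_0}_\infty$.
\end{lem}

\begin{proof}
We use the cut-off argument of \cite{BGBPG}. Let $\omega''\subset\subset\omega'$ be a ball and $y^0=e^{t\Delta}y_0$. By Proposition \ref{heat}, there is a trajectory $y^1$ from $y_0$, controlled only in $(\tau/3,2\tau/3)\times\omega''$, which vanishes for $t\geq2\tau/3$ and satisfies $\norm{y^1}_\infty\leq e^{C/\tau}\norm{y_0}_\infty$.

Let $\chi\in C_c^\infty(\omega')$ equal $1$ near $\overline{\omega''}$. Let $\vartheta$ be a fixed smooth function of $t/\tau$, equal to $1$ for $t\leq\tau/3$ and to $0$ for $t\geq2\tau/3$. Then $y=(1-\chi)y^1+\chi\vartheta y^0$ goes from $y_0$ to $0$, and
\[
H:=Ly=\chi\vartheta_t\,y^0+2\nabla\chi\cdot\nabla(y^1-\vartheta y^0)+(\Delta\chi)(y^1-\vartheta y^0)
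\]
is supported in $[\tau/3,2\tau/3]\times\operatorname{supp}\chi$. It involves $y^0$ and $y^1$ only where they solve the homogeneous heat equation. Interior estimates show that $H$ is smooth, and they cost only a power of $1/\tau$.
\end{proof}

\end{document}
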